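# Energy-conserving solutions of undamped dynamic phase-field fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bourdin–Larsen–Richardson model of dynamic fracture couples the elastic wave equation to an irreversible, rate-independent Ambrosio–Tortorelli phase field and requires an exact energy balance. Existence was known only after adding viscosity. We prove global existence for the undamped model in the plane, for all stable finite-energy data. In every dimension we prove the same after an arbitrarily small change of the degradation function. The main step is to show that no weak solution of the wave equation with a stable, irreversible phase field can lose energy.

## 1. The problem and the results

### 1.1 The model

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and let $T>0$ be arbitrary. Let $\Gamma_u\ne\emptyset$ and $\Gamma_v$ (possibly empty) be relatively open in $\partial\Omega$. Put
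$$V=\{u\in H^1(\Omega;\mathbb R^m):u=0\text{ on }\Gamma_u\},\qquad Y=\{p\in H^1(\Omega):p=0\text{ on }\Gamma_v\}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. For a fixed $\varepsilon>0$, we equip $H^1(\Omega)$ and $Y$ with
$$(p,q)_Y=\int_\Omega 2\varepsilon\nabla p\cdot\nabla q+\frac{pq}{2\varepsilon}.$$

Let $Du=\mathbb B(x)\nabla u$, where $\mathbb B$ is a bounded measurable field of linear maps and $\|u\|_{H^1}\le C\|Du\|$ on $V$. This covers antiplane shear, $Du=\nabla u$. By Korn's inequality it also covers heterogeneous anisotropic elasticity, $Du=\mathbb C^{1/2}\operatorname{sym}\nabla u$. The adjoint is $D^*:L^2\to V^*$. The load is $\ell\in C^1([0,T];V^*)$.

The degradation function $b\in C^1((-\infty,1])$ is convex and nondecreasing, with $b\ge\eta>0$. The standard choice [1] is $b_{AT}(v)=\eta+v_+^2$. A *phase field* is a function $v\in1+Y$ with $v\le1$. Set
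$$\mathcal E(u,v)=\frac12\int_\Omega b(v)|Du|^2+\frac12\|1-v\|_Y^2 .$$
The pair $(u,v)$ is *stable* if $\mathcal E(u,v)\le\mathcal E(u,v')$ for every phase field $v'\le v$.

An *evolution* consists of a weakly continuous $u:[0,T]\to V$, with $\dot u:[0,T]\to L^2$ weakly continuous, and phase fields $v(t)$, such that:

- **(D1)** $\ddot u+D^*(b(v)Du)=\ell$ as $V^*$-valued distributions;
- **(D2)** $t\mapsto v(t)$ is nonincreasing, and $(u(t),v(t))$ is stable for every $t$.

It is a *solution* if it also satisfies Griffith's energy balance:

- **(D3)** $\mathcal F(t)=\mathcal F(0)$ for every $t$, where
$$\mathcal F(t)=\tfrac12\|\dot u(t)\|^2+\mathcal E(u(t),v(t))-\langle\ell(t),u(t)\rangle+\int_0^t\langle\dot\ell,u\rangle .$$

### 1.2 Previous results

The model was proposed by Bourdin, Larsen and Richardson [3] and by Larsen [6].

- Larsen, Ortner and Süli [7] proved existence, with an energy-dissipation balance, after adding Kelvin–Voigt damping to (D1).
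- Caponi [4] proved existence without that damping, after adding a viscosity $\|\dot v\|_{H^k}^2$ with $k>d/2$ to the phase field.
- For the model with no viscosity, Caponi constructed evolutions satisfying only an energy *inequality*. He pointed out that no existence result for (D1)–(D3) was available.

Related existence theories [8, 10, 11, 12] retain viscosity. To my knowledge, Caponi's inequality is the best previous result for the undamped model. Removing the damping matters because, for sharp cracks, Kelvin–Voigt damping and energy balance together forbid crack growth; see [4].

### 1.3 New results

We treat two settings.

**(AT)** $d\le2$ and $b=b_{AT}$. If $d=2$, the sets $\Gamma_u,\Gamma_v$ are finite unions of arcs. Data and evolutions are required to satisfy $v\ge0$.

**(N)** $d$ is arbitrary, $b'>0$, and there is $K$ such that for all $p,q\le1$,
$$|\log b'(p)-\log b'(q)|\le K|p-q|,\qquad |b(p)-b(q)|\le K|p-q|\sqrt{b'(p)b'(q)}.$$

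For every $\delta\in(0,1)$, condition (N) holds for
$$b_\delta(v)=\eta+v^2\quad(v\ge\delta),\qquad b_\delta(v)=\eta+\frac{\delta^3}{3\delta-2v}\quad(v\le\delta).$$
Indeed, $\log b_\delta'$ is Lipschitz, $b_\delta'(v)$ is comparable to $(2-v)^{-2}$, and $\int_q^p(2-v)^{-2}dv=\frac{p-q}{(2-p)(2-q)}$. Note that $|b_\delta-b_{AT}|\le\delta^2$. Under (N), as in the viscous model of [4], $v$ may take negative values.

**Theorem 1 (existence).** Assume (AT) or (N). Let $(u_0,v_0)$ be stable and let $u_1\in L^2$. Then (D1)–(D3) has a solution with $(u,\dot u,v)(0)=(u_0,u_1,v_0)$, and
$$u\in C([0,T];V)\cap C^1([0,T];L^2),\qquad v\in C([0,T];H^1).\tag{1}$$

**Theorem 2 (energy cannot be lost).** Assume (AT) or (N). For every evolution, $\mathcal F$ is nondecreasing. If $\mathcal F(T)\le\mathcal F(0)$, the evolution is a solution and satisfies (1).

The same holds for $b=b_{AT}$, $v\ge0$ and $d\ge3$, provided that $\operatorname{ess\,inf}v(T)>0$ or $\sup_t\|Du(t)\|_{L^d}<\infty$.

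**Theorem 3 (strong convergence).** Under the hypotheses of Theorem 1, consider either the time-discrete scheme (14) or the damped problems (16). As the time step or the viscosity tends to zero, a subsequence converges to a solution. Displacement, velocity and phase field converge strongly in $V\times L^2\times H^1$ at every time. The viscous dissipation tends to zero.

Thus the existence problem is settled in the plane. For the unmodified $b_{AT}$ in dimensions $d\ge3$, the result is conditional as stated in Theorem 2. Uniqueness is not claimed.

### 1.4 Method

Parts of our argument resemble an idea that Betz [2] used to prove uniqueness for history-dependent rate-independent systems. A unidirectional flow rule is linear in the rate, so one can integrate by parts in time. If the state enters through a Volterra integral, that integral has a time derivative to spare, and the estimates close without smallness assumptions.

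Her theorems do not apply here. Section 3 integrates by parts in time to replace the undefined product $\dot v|Du|^2$ by a two-time expression. By linearity, a single increment of $v$ can be used to test stability at both times. Section 5 replaces the later strain by a Volterra average and uses the spare time derivatives to control the fully broken region.

Two further ingredients are needed: a potential-theoretic estimate for large increments (Section 4), and the div–curl inequality of Wente [13] and Coifman–Lions–Meyer–Semmes [5]. Deriving a lower energy bound from stability is a standard principle for rate-independent systems [9]. Testing a wave equation with time translates is also classical, and is used in [4].

## 2. Consequences of stability

Write
$$w=1-v,\qquad e=Du,\qquad a=\big(b'(v)/2\big)^{1/2}|e|.$$
Stability is equivalent to
$$\int_\Omega\varphi\,a^2\le(w,\varphi)_Y\qquad\text{for all }0\le\varphi\in Y.\tag{2}$$
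For bounded $\varphi$, (2) is the first-order minimality condition, and truncation gives the general case. Conversely, (2) and convexity of $b$ give
$$\mathcal E(u,v-\varphi)\ge\mathcal E(u,v)+\tfrac12\|\varphi\|_Y^2\qquad(0\le\varphi\in Y).\tag{3}$$

**Weak limits.** Suppose $u_n\rightharpoonup u$ in $V$, $z_n\rightharpoonup z$ in $L^2$, and $v_n\rightharpoonup v$ in $H^1$. By Rellich's theorem, $g(v_n)Du_n\rightharpoonup g(v)Du$ in $L^2$ for every bounded continuous $g$. This has two consequences.

- **(W1)** Condition (2), and hence stability, passes to the limit.
- **(W2)** The energy $\frac12\|z\|^2+\mathcal E(u,v)$ is lower semicontinuous. If the energies converge to the energy of the limit, then all three convergences are strong. Indeed, the norms of $z_n$, $b(v_n)^{1/2}Du_n$ and $1-v_n$ must then converge separately.

In Sections 2–6 we fix an evolution. Constants $C$ may depend on it. Let
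$$\sigma(t)=\tfrac12\|w(t)\|_Y^2$$
be the surface energy. For $t\le s$,
$$\big(w(t)+w(s),\,w(s)-w(t)\big)_Y=2\big(\sigma(s)-\sigma(t)\big).\tag{4}$$
By (2), both $w(t)$ and $w(s)$ have nonnegative product with $w(s)-w(t)$. Therefore $\sigma$ is nondecreasing and
$$\|w(s)-w(t)\|_Y^2\le2\big(\sigma(s)-\sigma(t)\big).\tag{5}$$
Now let $t\le t'\le s$, and let $\varphi\in Y$ satisfy $0\le\varphi\le w(s)-w(t)$. Splitting the increment at $t'$ and using (2) and (4) gives
$$\int_\Omega\varphi\,a(t')^2\le(w(t'),\varphi)_Y\le2\big(\sigma(s)-\sigma(t)\big).\tag{6}$$

By (5), the one-sided limits $v(t\pm)$ exist strongly in $H^1$. Let $\mathcal F^\pm(t)$ denote $\mathcal F(t)$ with $v(t)$ replaced by $v(t\pm)$. The pair $(u(t),v(t-))$ is stable by (W1). Hence (3) gives
$$\mathcal F(t)-\mathcal F^-(t)\ge\tfrac12\|v(t)-v(t-)\|_Y^2,\qquad \mathcal F^+(t)-\mathcal F(t)\ge\tfrac12\|v(t+)-v(t)\|_Y^2.\tag{7}$$

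## 3. A two-time energy identity

For $t\le s$ define
$$\Phi(t,s)=\frac12\int_\Omega\big(b(v(t))-b(v(s))\big)\,e(t)\cdot e(s).$$
Since $b$ is bounded and convex, $(b(v(t))-b(v(s)))^2\le Cb'(v(t))(v(t)-v(s))$. Thus (6) yields
$$|\Phi(t,s)|\le C\big(\sigma(s)-\sigma(t)\big)^{1/2}.\tag{8}$$

**Lemma 4.** For $0\le\alpha<\beta\le T$, the limit
$$\Lambda(\alpha,\beta)=\lim_{r\downarrow0}\frac1r\int_\alpha^{\beta-r}\Phi(t,t+r)\,dt$$
exists, and
$$\mathcal F^-(\beta)-\mathcal F^+(\alpha)=\sigma(\beta-)-\sigma(\alpha+)-\Lambda(\alpha,\beta).$$

*Proof.* The function $W_r(t)=(\dot u(t),u(t+r))-(\dot u(t+r),u(t))$ is continuous. Since $\ddot u\in L^\infty(0,T;V^*)$, mollification in time justifies the product rule. The velocity terms cancel, leaving
$$W_r'(t)=-2\Phi(t,t+r)+\langle\ell(t),u(t+r)\rangle-\langle\ell(t+r),u(t)\rangle .$$
Integrate over $(\alpha,\beta-r)$ and divide by $2r$.

After a shift of the variable in the first load term, the load terms converge to
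$$\tfrac12\langle\ell(\beta),u(\beta)\rangle-\tfrac12\langle\ell(\alpha),u(\alpha)\rangle-\int_\alpha^\beta\langle\dot\ell,u\rangle .$$
For the boundary term at $\alpha$, (D1) gives
$$W_r(\alpha)=\int_\alpha^{\alpha+r}\Big[(\dot u(\alpha),\dot u(t))+(e(t),b(v(t))e(\alpha))-\langle\ell(t),u(\alpha)\rangle\Big]dt .$$
As $t\downarrow\alpha$, we have $b(v(t))e(\alpha)\to b(v(\alpha+))e(\alpha)$ strongly in $L^2$. By weak continuity,
$$\frac{W_r(\alpha)}{2r}\to\tfrac12\|\dot u(\alpha)\|^2+\tfrac12\int_\Omega b(v(\alpha+))|e(\alpha)|^2-\tfrac12\langle\ell(\alpha),u(\alpha)\rangle .$$
Likewise, $W_r(\beta-r)/(2r)$ converges to the corresponding expression at $\beta$, with $v(\beta-)$. Collecting terms proves the lemma. ∎

We must therefore show that $\Lambda$ does not exceed the increase of $\sigma$. From $2a(t)a(s)\le a(t)^2+a(s)^2$, (2) and (4), we have
$$\int_\Omega(v(t)-v(s))\,a(t)a(s)\le\sigma(s)-\sigma(t).\tag{9}$$
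Where $b'(v(s))$ is close in ratio to $b'(v(t))$, this controls $\Phi$ with a constant close to 1. The next two sections deal with the remaining region.

## 4. Large increments are negligible

This section holds in every dimension. We assume either (N), or $b=b_{AT}$ and $v\ge0$. We call the latter the *quadratic case*.

Fix $\theta\in(0,\frac14)$. For $t\le s$, define a function $\phi=\phi(t,s)\in Y$ and a time $t^*$ by
$$\begin{aligned}&\phi=\big(v(t)-v(s)-\theta v(t)\big)_+,&&t^*=t&&\text{in the quadratic case},\\&\phi=\big(v(t)-v(s)-\theta\big)_+,&&t^*=s&&\text{under (N)}.\end{aligned}$$
Put
$$R(t,s)=\int_\Omega\phi\,a(t^*)^2 .$$
In both cases $\phi=(w(s)-cw(t)-\theta)_+$ with $c\in\{1-\theta,1\}$. By (2) and (6),
$$\|\phi\|_Y^2=(\phi,w(s)-cw(t)-\theta)_Y\le(\phi,w(s))_Y\le2\big(\sigma(s)-\sigma(t)\big).\tag{10}$$

A *$\gamma$-family* is a finite family of intervals $[t_j,s_j]\subset[0,T]$ with disjoint interiors and with $\sigma(s_j)-\sigma(t_j)\le\gamma$. Let $\omega(\gamma)$ be the supremum of $\sum_jR(t_j,s_j)$ over all $\gamma$-families.

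**Proposition 5.** $\omega(\gamma)\to0$ as $\gamma\downarrow0$.

The proof uses two lemmas. The first is a Dini-type argument familiar from potential theory.

**Lemma 6.** There are functions $0\le\zeta\in Y$ of arbitrarily small norm with the following property: for some $\gamma>0$, we have $|w(s)-w(t)|\le\zeta$ whenever $|\sigma(s)-\sigma(t)|\le\gamma$.

*Proof.* For integers $n,i\ge0$, let $I_{n,i}=\{t:i2^{-n}\le\sigma(t)\le(i+2)2^{-n}\}$. For each $n$, at most $C2^n$ of these intervals are nonempty.

For a nonempty one, let $o_{n,i}$ be the least upper bound of $w(s)-w(t)$ over $s,t\in I_{n,i}$. It is the limit of a monotone sequence of increments. By (5), it belongs to $Y$ and $\|o_{n,i}\|_Y^2\le2^{2-n}$.

Set $m_n=\max_io_{n,i}$. Since $I_{n+1,i}\subset I_{n,\lfloor i/2\rfloor}$, the sequence $m_n$ is nonincreasing. Choose $p>2$ with $H^1\subset L^p$. Then
$$\|m_n\|_Y^2\le\sum_i\|o_{n,i}\|_Y^2\le C,\qquad\|m_n\|_{L^p}^p\le\sum_i\|o_{n,i}\|_{L^p}^p\le C2^{n(1-p/2)}.$$
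Thus $m_n\rightharpoonup0$ in $Y$. By Mazur's lemma, there are finite convex combinations $\zeta$ of the $m_n$ with arbitrarily small norm. If $n$ is the largest index used, then $\zeta\ge m_n$, and $\gamma=2^{-n}$ works. ∎

**Lemma 7.** Let $t_1,\dots,t_n\in[0,T]$ and $0\le\varphi_j\in Y$. Suppose that, for a.e. $x$, no real number lies in more than $M$ of the intervals
$$\big(v(t_j,x),\ v(t_j,x)+\varphi_j(x)\big).$$
Then for every $\rho\in(0,1]$,
$$\sum_j(w(t_j),\varphi_j)_Y\le\frac\rho2\sum_j\|\varphi_j\|_Y^2+\frac{2M\sigma(T)}\rho .$$

*Proof.* Order the times increasingly. Put $p_0=0$, $p_j=w(t_j)$ and $g_j=(p_j-\rho\varphi_j)_+$. Taking the positive part does not increase the norm, so
$$\rho(p_j,\varphi_j)_Y-\tfrac{\rho^2}2\|\varphi_j\|_Y^2\le\tfrac12\|p_j\|_Y^2-\tfrac12\|g_j\|_Y^2 .$$
For $1\le i\le j$ let $\xi_{ij}=p_i\vee g_j-p_{i-1}\vee g_j$. Since $p_0\vee g_j=g_j$ and $p_j\vee g_j=p_j$, telescoping and convexity give
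$$\tfrac12\|p_j\|_Y^2-\tfrac12\|g_j\|_Y^2\le\sum_{i\le j}(p_i\vee g_j,\xi_{ij})_Y=\sum_{i\le j}(p_i,\xi_{ij})_Y .$$
The equality holds because $\xi_{ij}$ and $\nabla\xi_{ij}$ vanish a.e. on $\{p_i\le g_j\}$.

Pointwise, $\xi_{ij}$ is the length of the intersection of the intervals $(p_{i-1},p_i)$ and $(g_j,p_j)$. The overlap hypothesis therefore gives $\sum_{j\ge i}\xi_{ij}\le M(p_i-p_{i-1})$. By (2),
$$\sum_j\sum_{i\le j}(p_i,\xi_{ij})_Y\le M\sum_i(p_i+p_{i-1},p_i-p_{i-1})_Y\le2M\sigma(T).$$
Combining the three inequalities proves the lemma. ∎

*Proof of Proposition 5.* Since $\omega$ is monotone, failure of the claim means that $\omega(\gamma)>c_0>0$ for all $\gamma>0$.

We construct families $\pi_1,\pi_2,\dots$ inductively. Let $\gamma_0=1$, and choose a $\gamma_{k-1}$-family $\pi_k$ with $\sum_{\pi_k}R>c_0$. For each of its intervals, replace $\phi$ by
$$\tilde\phi=\big(\min(\phi,L_k)-L_k\zeta_k/\theta\big)_+ .$$
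Here we first take $L_k\ge2$ large. We then take $\zeta_k$ from Lemma 6 with small norm, and let $\gamma_k\le\gamma_{k-1}$ be an associated number. By dominated convergence and (10), these choices can ensure
$$\sum_{\pi_k}\int_\Omega\tilde\phi\,a(t^*)^2>c_0,\qquad\sum_{\pi_k}\|\tilde\phi\|_Y^2\le2\sigma(T)+1.\tag{11}$$
Every interval $[t,s]$ of a later family satisfies $v(t)-v(s)\le\zeta_k$.

We claim that, for a.e. $x$, the real intervals $J=(v(t^*),v(t^*)+\tilde\phi)$ from all families have overlap at most $M=M(\theta)$.

*Under (N).* We have $J\subset(v(s),v(t))$, so the intervals from one family are disjoint. If a family later than $\pi_k$ gives a nonempty $J$ at $x$, then $\zeta_k(x)>\theta$. In that case all intervals from $\pi_k$ are empty at $x$. Thus $M=1$.

*Quadratic case.* We have $\phi\le v(t)$, so $J\subset(v(t),2v(t))$. If $J\ne\emptyset$, then $v(s)<(1-\theta)v(t)$. Within one family, the left endpoints of successive nonempty intervals therefore shrink by at least the factor $1-\theta$. This bounds their overlap in terms of $\theta$.

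A nonempty $J$ from $\pi_k$ lies above $2\zeta_k/\theta$, since $v(t)\ge\phi>2\zeta_k/\theta$. A nonempty $J$ from a later family lies below $2\zeta_k/\theta$, since $\theta v(t)<v(t)-v(s)\le\zeta_k$. So different families do not overlap, and the claim follows.

Apply Lemma 7 to the first $n$ families together, with $\rho=n^{-1/2}$. By (2) and (11), we obtain $nc_0\le C\sqrt n$ for every $n$. This is impossible. ∎

## 5. The averaged strain in the plane

In the quadratic case, stability gives no bound on $e(s)$ where $v(s)=0$. We obtain a substitute from the wave equation.

Fix $0\le k\in C_c^\infty(1,2)$ with $\int k=1$. For small $h>0$, put $k_h(r)=h^{-1}k(r/h)$ and
$$\bar f(\tau)=\int k_h(r)f(\tau+r)\,dr,\qquad q_t=v(t)-v(t+2h).$$
Up to a time shift, $f\mapsto\bar f$ is a Volterra operator. For every bounded weight $g(x)$,
$$h^j\|g\,\partial_\tau^j\bar f(\tau)\|\le C_j\sup_{h\le r\le2h}\|g f(\tau+r)\|.\tag{12}$$

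**Proposition 8.** Under (AT), uniformly for small $h$,
$$\frac1h\int_h^{T-2h}\|q_t\,\bar e(t)\|^2dt\le C.$$
The same holds for $d\ge3$ if $\sup_t\|e(t)\|_{L^d}<\infty$.

If $d=1$, or under the $L^d$ hypothesis, Sobolev's inequality gives $\|q_t\bar e(t)\|\le C\|q_t\|_Y$, and (5) finishes the proof. For the rest of this section, $d=2$. We write
$$\|\psi\|_h=\|\psi\|_{H^1}+h^{-1}\|\psi\|.$$

### 5.1 Charts and smoothing

Let $\Gamma$ be $\Gamma_u$ or $\Gamma_v$. We can cover $\overline\Omega$ by finitely many bi-Lipschitz charts modelled on the plane, a half-plane or a quadrant, so that each straight side lies either in $\Gamma$ or in its complement. Near an endpoint of an arc, one flattens the boundary and then halves the polar angle.

Given $q\in Y$, localize it by a partition of unity in the charts for $\Gamma_v$. Reflect each piece oddly across Dirichlet sides and evenly across the other sides. Convolve with a radial mollifier of radius $h$, map back, and sum. This defines a linear operator $J_h:Y\to Y\cap W^{1,\infty}$ with
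$$h\|\nabla J_hq\|_\infty+\|q-J_hq\|_h\le C\|q\|_Y,\qquad\|J_hq\|_\infty\le C\|q\|_\infty.\tag{13}$$
The gradient bound uses $d=2$: the mollifier has $L^2$ norm $C/h$.

### 5.2 A weighted elliptic estimate

We use the following published inequality. If $\xi\in L^2(\mathbb R^2;\mathbb R^2)$ is divergence-free, $p\in H^1(\mathbb R^2)$, and $\psi\in H^1\cap L^\infty(\mathbb R^2)$, then
$$\Big|\int_{\mathbb R^2}\psi\,\xi\cdot\nabla p\Big|\le C\|\nabla\psi\|\,\|\xi\|\,\|\nabla p\|.$$
This is Wente's inequality [13]. It also follows from the Hardy-space bound for $\xi\cdot\nabla p$ in [5] and the embedding $H^1(\mathbb R^2)\subset BMO$.

**Lemma 9.** Let $\Sigma\in L^2$ with $D^*\Sigma\in L^2$. Let $P\in V$, $\psi\in H^1\cap L^\infty$ and $0<h\le1$. Then
$$\Big|\int_\Omega\psi\,\Sigma\cdot DP\Big|\le C\|\psi\|_h\big(\|\Sigma\|+h\|D^*\Sigma\|\big)\|DP\|.$$

*Proof.* Let $\xi$ be a row of $\mathbb B^{\mathsf T}\Sigma$, and let $g$ and $p$ be the corresponding components of $D^*\Sigma$ and $P$. Then $\int\xi\cdot\nabla\varphi=\int g\varphi$ for all $\varphi\in H^1$ vanishing on $\Gamma_u$. We must estimate $\int\psi\,\xi\cdot\nabla p$.

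By a partition of unity, we may assume that $p$ is supported in one chart for $\Gamma_u$. Multiply $\xi$ and $\psi$ by a cutoff $\chi$ equal to 1 on that support. This replaces $g$ by $\chi g-\xi\cdot\nabla\chi$. Change variables, using the Piola transform for $\xi$. The form of both integrals is preserved, and norms change by bounded factors.

Now reflect across each side. Extend $p$ and $g$ oddly across a Dirichlet side and evenly across any other side. Extend $\xi$ with the parity of $\nabla p$, and extend $\psi$ evenly. Then $-\operatorname{div}\xi=g$ on $\mathbb R^2$. Indeed, only the part of a test function with the parity of $p$ contributes, and that part is admissible. It therefore suffices to work on $\mathbb R^2$.

Write $\xi=\xi_1+\xi_2$, with $\xi_1$ divergence-free and $\xi_2$ curl-free. Then $\|\xi_i\|\le\|\xi\|$ and $\|\nabla\xi_2\|=\|g\|$. Wente's inequality handles $\xi_1$. The inequality $\|f\|_{L^4}^2\le C\|f\|\|\nabla f\|$ gives
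$$\|\psi\|_{L^4}\le Ch^{1/2}\|\psi\|_h,\qquad\|\xi_2\|_{L^4}\le Ch^{-1/2}(\|\xi\|+h\|g\|).$$
Hölder's inequality then handles $\xi_2$. ∎

**Lemma 10.** Let $U\in V$, $S\in L^2$ and $\Sigma=\eta DU+S$. Suppose $\|DU\|+\|\Sigma\|+h\|D^*\Sigma\|\le M$. Then for $\psi\in H^1\cap L^\infty$,
$$\|\psi DU\|\le C\big(\|\psi S\|+M\|\psi\|_h\big).$$

*Proof.* Put $X=\|\psi DU\|$. Let $P\in V$ solve $D^*DP+h^{-2}P=D^*(\psi DU)$. Testing with $P$ gives $\|DP\|\le X$ and $\|P\|\le hX$.

The field $\Sigma'=\psi DU-DP$ satisfies $D^*\Sigma'=h^{-2}P$. Hence $\|\Sigma'\|+h\|D^*\Sigma'\|\le3X$. Now
$$X^2=\int\psi\,\Sigma'\cdot DU+\frac1\eta\int\psi\,\Sigma\cdot DP-\frac1\eta\int\psi S\cdot DP .$$
Applying Lemma 9 to the first two integrals gives $X^2\le CX(M\|\psi\|_h+\|\psi S\|)$. ∎

### 5.3 Proof of Proposition 8 for $d=2$

Write $\ell=D^*F$, where $F=D(D^*D)^{-1}\ell\in C^1([0,T];L^2)$. Then $|F(t)|\le F_*$ for all $t$, where $F_*=|F(0)|+\int_0^T|\dot F|\,dt\in L^2(\Omega)$.

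Fix $t\in[h,T-2h]$. Put $q=q_t$, $\lambda=J_hq$, $\psi=q-\lambda$, and
$$N^2=N(t)^2=\sigma(t+2h)-\sigma(t-h)+\|qF_*\|^2+\|\lambda F_*\|^2 .$$
By (5) and (13),
$$\|\lambda\|_Y+\|\psi\|_h+h\|\nabla\lambda\|_\infty\le CN .$$
We shall prove that $\|q\bar e(t)\|\le CN$.

Let $\tau_0=t-2h$. For $\tau\in[\tau_0,t]$ define
$$U=\bar u,\qquad S=\overline{v^2e-F},\qquad\Sigma=\eta DU+S .$$
These functions are smooth in $\tau$ and involve only times in $[t-h,t+2h]$. Equation (D1) becomes
$$\ddot U+D^*\Sigma=0 .$$
Below, $j\in\{0,1,2\}$, and a superscript $(j)$ denotes $\partial_\tau^j$. Applying (12) to $e$, $v^2e-F$ and $\dot u$ gives
$$h^j\big(\|DU^{(j)}\|+\|\Sigma^{(j)}\|+h\|U^{(j+2)}\|\big)\le C .$$

**Step 1: the source.** Let $g\in Y\cap L^\infty$ and test (2) with $\varphi=g^2/(1+w)$. We have $\nabla w\cdot\nabla\varphi\le|\nabla g|^2$ (Picone's inequality) and $0\le w\le1$. Hence $\|ga\|^2\le2\|g\|_Y^2$ at every time.

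Here $a=\sqrt v\,|e|\ge v^2|e|$. Taking $g=\lambda$ and $g=\psi$, and using (12), we get
$$h^j\big(\|\lambda S^{(j)}\|+\|\psi S^{(j)}\|\big)\le CN\quad\text{on }[\tau_0,t].$$

**Step 2: the rough part of the weight.** Apply Lemma 10 to $h^jU^{(j)}$ and $h^jS^{(j)}$. This gives
$$h^j\|\psi DU^{(j)}\|\le CN\quad\text{on }[\tau_0,t].$$

**Step 3: the time $\tau_0$.** The average at $\tau_0$ involves only times $t'\in[t-h,t]$. For these times, $q\le v(t)\le v(t')$. By (6),
$$\|qe(t')\|^2\le\int_\Omega q\,a(t')^2\le2N^2 .$$
Thus $h^j\|qDU^{(j)}(\tau_0)\|\le CN$. Since $\lambda=q-\psi$, Steps 1 and 2 imply
$$h^j\big(\|\lambda DU^{(j)}(\tau_0)\|+\|\lambda\Sigma^{(j)}(\tau_0)\|\big)\le CN .$$
Let $Q=2\mathbb B(\ddot U\otimes\nabla\lambda)$. Then $D(\lambda^2\ddot U)=\lambda^2D\ddot U+\lambda Q$, and $\|Q\|\le CN/h^2$ on $[\tau_0,t]$. Testing the equation at $\tau_0$ with $\lambda^2\ddot U$ gives
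$$\|\lambda\ddot U(\tau_0)\|^2=-(\lambda\Sigma,\lambda D\ddot U+Q)\big|_{\tau_0}\le CN^2/h^2 .$$

**Step 4: propagation.** Let $G^2=\|\lambda\ddot U\|^2+\eta^{-1}\|\lambda\dot\Sigma\|^2$. By Step 3, $G(\tau_0)\le CN/h$. Using $\dddot U=-D^*\dot\Sigma$ and $\ddot\Sigma=\eta D\ddot U+\ddot S$, we find
$$\tfrac12(G^2)'=\big(\lambda\dot\Sigma,\ \eta^{-1}\lambda\ddot S-Q\big)\le CGN/h^2 .$$
The interval $[\tau_0,t]$ has length $2h$, so $G\le CN/h$ throughout it. Integrating $\lambda\dot\Sigma$ gives $\|\lambda\Sigma(t)\|\le CN$. Step 1 then gives $\|\lambda DU(t)\|\le CN$. Together with Step 2, this proves $\|q\bar e(t)\|\le CN$.

**Step 5: integration in $t$.** Since $\sigma$ is monotone,
$$\int_h^{T-2h}\big(\sigma(t+2h)-\sigma(t-h)\big)dt\le3h\sigma(T).$$
Along any progression $t_i=t_0+2hi$ we have $\sum_iq_{t_i}\le1$. By linearity and (13), $|\sum_i\pm J_hq_{t_i}|\le C$ for every choice of signs. Hence $\sum_i\big(q_{t_i}^2+(J_hq_{t_i})^2\big)\le C$ a.e. in $\Omega$.

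Multiply by $F_*^2$ and integrate over $\Omega$ and over $t_0\in[h,3h]$. Altogether, $\int_h^{T-2h}N(t)^2dt\le Ch$. ∎

## 6. Proof of Theorem 2

Suppose first that $b=b_{AT}$ and $v(T)\ge\delta>0$. By (2), the evolution is also an evolution for $b_\delta$, with the same energy. This case therefore reduces to (N). In the other quadratic cases, Proposition 8 is available.

Fix $\theta\in(0,\frac14)$. For $t\in[h,T-2h]$, put $\Phi_h(t)=\int k_h(r)\Phi(t,t+r)\,dr$. We claim that
$$\Phi_h(t)\le\kappa_\theta\int k_h(r)\big(\sigma(t+r)-\sigma(t)\big)dr+C_\theta R_h(t)^{1/2}Z_h(t)^{1/2},\tag{$*$}$$
where $\kappa_\theta\to1$ as $\theta\to0$ and $\int_h^{T-2h} Z_h\,dt\le Ch$. The quantities $\kappa_\theta,R_h,Z_h$ are specified in each case below. We write $s=t+r$.

**Case (N).** If $0\le p-q\le2\theta$, then
$$b(p)-b(q)\le(p-q)b'(p)\le e^{K\theta}(p-q)\sqrt{b'(p)b'(q)} .$$
If $p-q>2\theta$, then $p-q\le2(p-q-\theta)_+$, and we use the second inequality in (N). Therefore
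$$\Phi(t,s)\le\int_\Omega\Big[e^{K\theta}(v(t)-v(s))+2K\phi(t,s)\Big]a(t)a(s).$$
Use (9) for the first term, and Cauchy–Schwarz with (6) for the second. Averaging in $r$ gives $(*)$ with
$$\kappa_\theta=e^{K\theta},\qquad R_h(t)=\int k_h(r)R(t,t+r)\,dr,\qquad Z_h(t)=\sigma(t+2h)-\sigma(t).$$

**Quadratic case.** Put $\phi=\phi(t,t+2h)$, $B=\{q_t>2\theta v(t)\}$, and
$$\kappa_\theta=(1-2\theta)^{-1/2},\qquad R_h(t)=R(t,t+2h),$$
$$Z_h(t)=\sigma(t+2h)-\sigma(t)+\|q_t\bar e(t)\|^2 .$$
Outside $B$ we have $v(s)\ge(1-2\theta)v(t)$. Hence
$$\tfrac12\big(v(t)^2-v(s)^2\big)|e(t)||e(s)|\le\kappa_\theta(v(t)-v(s))\,a(t)a(s),$$
and (9) applies.

The set $B$ does not depend on $r$. Its contribution to $2\Phi_h(t)$ is therefore
$$\int_Bv(t)^2e(t)\cdot\bar e(t)-\int k_h(r)\int_Bv(s)^2e(t)\cdot e(s)\,dx\,dr .$$
On $B$ we have $\theta v(t)\le\phi\le q_t$. So the first integral is at most
$$\Big(\int_Bv(t)a(t)^2\Big)^{1/2}\Big(\int_Bv(t)^2|\bar e(t)|^2\Big)^{1/2}\le\theta^{-3/2}R_h(t)^{1/2}\|q_t\bar e(t)\| .$$
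For the second, $v(s)\le v(t)$ implies $v(s)^2|e(t)||e(s)|\le\theta^{-1}\phi\,a(t)a(s)$ on $B$. By Cauchy–Schwarz and (6), its absolute value is at most
$$C_\theta R_h(t)^{1/2}\big(\sigma(t+2h)-\sigma(t)\big)^{1/2}.$$
This proves $(*)$. The bound on $\int Z_h\,dt$ follows from Proposition 8.

**Summation.** Fix $0\le\alpha<\beta\le T$ and $\gamma>0$. Since $\sigma$ is monotone, there is a partition $\alpha=\tau_0<\dots<\tau_n=\beta$ with
$$\Delta_i:=\sigma(\tau_i-)-\sigma(\tau_{i-1}+)\le\gamma .$$
Let $A_h=\bigcup_i(\tau_{i-1}+h,\tau_i-2h)$ and $c_k=\int rk(r)\,dr$.

Average the limit in Lemma 4 against the probability measure $rk_h(r)\,dr/(c_kh)$. By (8), the end pieces omitted from $A_h$ contribute $o(1)$: they have length $O(h)$, and the relevant increments of $\sigma$ tend to zero there. Thus
$$\sum_i\Lambda(\tau_{i-1},\tau_i)=\lim_{h\downarrow0}\frac1{c_kh}\int_{A_h}\Phi_h(t)\,dt .$$

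For $h\le r\le2h$ we have
$$\int_{A_h}\big(\sigma(t+r)-\sigma(t)\big)dt\le r\sum_i\Delta_i,\qquad\int_{A_h}R(t,t+r)\,dt\le r\,\omega(\gamma).$$
The first bound follows from monotonicity. For the second, split $A_h$ into arithmetic progressions of step $r$. The intervals $[t,t+r]$ along each progression form a $\gamma$-family.

Now $(*)$ and Cauchy–Schwarz give
$$\sum_i\Lambda(\tau_{i-1},\tau_i)\le\kappa_\theta\sum_i\Delta_i+C_\theta\,\omega(\gamma)^{1/2},$$
with $C_\theta$ independent of $\gamma$ and of the partition. By Lemma 4 and (7),
$$\mathcal F^-(\beta)-\mathcal F^+(\alpha)\ge-(\kappa_\theta-1)\sigma(T)-C_\theta\,\omega(\gamma)^{1/2}.$$
Let $\gamma\to0$, using Proposition 5, and then let $\theta\to0$. Together with (7), this gives
$$\mathcal F(\alpha)\le\mathcal F^+(\alpha)\le\mathcal F^-(\beta)\le\mathcal F(\beta).$$
So $\mathcal F$ is nondecreasing.

If $\mathcal F(T)\le\mathcal F(0)$, all these inequalities are equalities, and (D3) holds. By (7), $v$ has no jumps, so $v\in C([0,T];H^1)$. By (D3), the function $\frac12\|\dot u\|^2+\mathcal E(u,v)$ is continuous in time. Now (W2) gives (1). ∎

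## 7. Proofs of Theorems 1 and 3

It remains to construct an evolution with $\mathcal F(t)\le\mathcal F(0)$. This step is known [4]. We include it for completeness, using the alternating scheme of [3, 7].

**The scheme.** Let $\tau>0$ with $T/\tau\in\mathbb N$, and write $\ell^n=\ell(n\tau)$. Start from $(u^0,z^0,v^0)=(u_0,u_1,v_0)$. Define successively $u^n\in V$ and a phase field $v^n$ by
$$\begin{gathered}z^n=\frac{u^n-u^{n-1}}\tau,\qquad\frac{z^n-z^{n-1}}\tau+D^*\big(b(v^{n-1})Du^n\big)=\ell^n,\\ v^n=\operatorname*{argmin}_{v\le v^{n-1}}\mathcal E(u^n,v).\end{gathered}\tag{14}$$
Both problems are coercive and strictly convex, so they are uniquely solvable. Each pair $(u^n,v^n)$ is stable. Under (AT), comparison with $(v^n)_+$ shows inductively that $v^n\ge0$.

Test the equation with $u^n-u^{n-1}$, and use $\mathcal E(u^n,v^n)\le\mathcal E(u^n,v^{n-1})$. Summation gives
$$\tfrac12\|z^n\|^2+\mathcal E(u^n,v^n)-\langle\ell^n,u^n\rangle+\sum_{i=1}^n\langle\ell^i-\ell^{i-1},u^{i-1}\rangle\le\mathcal F(0).\tag{15}$$
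Taking the maximum over $n$ bounds $(u^n,z^n,v^n)$ in $V\times L^2\times H^1$, uniformly in $\tau$.

**Compactness.** Let $(u_\tau,z_\tau,v_\tau)$ equal $(u^n,z^n,v^n)$ on $((n-1)\tau,n\tau]$, and equal the initial data at $0$. By (14),
$$\|u_\tau(t)-u_\tau(s)\|+\|z_\tau(t)-z_\tau(s)\|_{V^*}\le C(|t-s|+\tau).$$
Apply the Arzelà–Ascoli argument to $u_\tau$ and $z_\tau$. Apply Helly's theorem to the monotone functions $t\mapsto\int v_\tau(t)\varphi$, for countably many $\varphi\ge0$ with dense span in $L^2$. Along a subsequence, for every $t$,
$$(u_\tau,z_\tau,v_\tau)(t)\rightharpoonup(u,z,v)(t)\quad\text{in }V\times L^2\times H^1 .$$
The limits $u$ and $z$ are weakly continuous, $z=\dot u$, and the initial data are attained.

**The limit.** Since $\sum_n\|v^{n-1}-v^n\|_{L^1}\le C$, the delayed coefficient $b(v^{n-1})$ converges to $b(v)$ boundedly and in measure on $(0,T)\times\Omega$. So (D1) holds. Property (W1) gives (D2). Finally, (15) and (W2) give $\mathcal F(t)\le\mathcal F(0)$.

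Theorem 2 now yields (D3) and (1). This proves Theorem 1.

Because $\mathcal F(t)=\mathcal F(0)$, inequality (15) and lower semicontinuity force the energies to converge at every time. By (W2), the convergence is strong.

**Vanishing viscosity.** Let $\nu\downarrow0$. Suppose that $(u_\nu,v_\nu)$ has the given initial data, with $u_\nu\in H^1(0,T;V)$, and satisfies (D2) and
$$\begin{gathered}\ddot u_\nu+D^*\big(b(v_\nu)D(u_\nu+\nu\dot u_\nu)\big)=\ell,\\ \mathcal F_\nu(t)+\nu\int_0^t\!\!\int_\Omega b(v_\nu)|D\dot u_\nu|^2\le\mathcal F(0)\quad\text{for all }t.\end{gathered}\tag{16}$$
Here $\mathcal F_\nu$ is $\mathcal F$ evaluated along $(u_\nu,v_\nu)$, and $v_\nu\ge0$ under (AT). This is the damped problem of [7].

The same energy bounds hold. The viscous stress is $O(\nu^{1/2})$ in $L^2((0,T)\times\Omega)$, and hence $\|\dot u_\nu(t)-\dot u_\nu(s)\|_{V^*}\le C|t-s|^{1/2}$. The compactness argument above gives a limiting evolution with $\mathcal F(t)\le\mathcal F(0)$. It is a solution by Theorem 2, and the convergence is strong by (W2). Finally,
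$$\limsup_{\nu\to0}\ \nu\int_0^T\!\!\int_\Omega b(v_\nu)|D\dot u_\nu|^2\le\mathcal F(0)-\mathcal F(T)=0 .$$
This proves Theorem 3. ∎
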